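\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\dtv}{\mathsf{d}_{\mathsf{TV}}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hwi}{\hat{w}^{\setminus i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
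\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability via decoupling: short proofs for bagging\\ in Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Soloff, Barber and Willett proved that bagging stabilizes every algorithm whose outputs lie in a
bounded subset of a Hilbert space, or in a subset of a Banach space with a finite approximation
property. We give shorter proofs of both theorems. Each begins by removing the dependence among the
indicators that record which data points are in the bag. In a Hilbert space, shifting the
indicators by a constant makes them orthogonal, and the theorem becomes Bessel's inequality. In a
Banach space, adding or deleting a few points makes them independent, and the theorem follows from
Pinsker's inequality and the subadditivity of entropy. The assumptions are unchanged, the first
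bound is recovered exactly, and the second is improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm is stable if deleting a typical data point has little effect on its output. Bagging,
which averages the output over resampled data sets, was introduced by \citet{breiman1996} as a
remedy for instability. \citet{soloff2024bagging} showed that it works for every algorithm with
bounded real outputs, on every data set, and \citet{soloff2024stability} extended this guarantee to
outputs such as weight vectors, functions and distributions. In this paper, we simplify the proofs
of the two main theorems of the latter work.

\subsection{Problem settings}

The two theorems make different assumptions about the space of outputs. Below, $n$ is the sample
size, and we regard the fraction of data in a bag as fixed.

\paragraph{Problem setting 1: outputs in a Hilbert space}
For outputs in a bounded set, the mean squared effect of a deletion is $O(1/n)$ in any dimension.
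The original proof is a duality argument. \citet{barber2026} recently gave another approach, based
on the norm of a covariance operator, which applies to many other perturbations and ensembles.

\paragraph{Problem setting 2: outputs in a Banach space}
This setting covers, for instance, posterior distributions compared in total variation. If
differences of outputs are bounded combinations of $K$ fixed vectors, the rate is $O(\log(2K)/n)$.
The original proof, which is the only one we know of, runs to several pages and relies on a
Bernstein inequality for exchangeable variables due to \citet{barber2024}.

\subsection{Our contributions}

The effect of deleting point $i$ is proportional to the covariance between the output and the
indicator that $i$ is in the bag. These indicators are dependent, and the earlier proofs carry the
dependence through their calculations. We remove it in the first step. What remains in each setting
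is an additivity principle: one random output has a limited amount of variance to share among $n$
orthogonal variables, and a limited amount of entropy to share among $n$ independent ones. The
saving is largest in the Banach setting, where no concentration inequality is needed any longer.
We use no result from the papers cited above.

\paragraph{Outline}
Section~\ref{sec:framework} sets up the problem. Sections~\ref{sec:hilbert} and~\ref{sec:banach}
state the two theorems and compare our arguments with earlier ones, and
Section~\ref{sec:conclusion} concludes. The theorems are proved in Appendices~\ref{app:hilbert}
and~\ref{app:banach}.

\section{Framework: stability of a bagged algorithm}\label{sec:framework}

Our setting is that of \citet{soloff2024stability}. A base algorithm $\ca$ maps a finite data
sequence and a seed $\xi\sim\mathrm{Uniform}[0,1]$ to a point of $\cw$, measurably in $\xi$. Here
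$\cw$ is a bounded, closed, convex subset of a real separable Banach space, so expectations of
outputs exist and belong to $\cw$. We fix $n\ge2$, and all logarithms are natural.

\subsection{Defining bagging and stability}

A \emph{bag} is a finite sequence $r=(i_1,\dots,i_m)$ of indices from $[n]=\{1,\dots,n\}$, with
repeats allowed. For a data set $\cd=(Z_1,\dots,Z_n)$, write
\[
\hw^r=\E_\xi\big[\ca\big((Z_{i_1},\dots,Z_{i_m});\xi\big)\big].
\]

\begin{definition}
Let $\cq_n$ be a distribution on bags. \emph{Derandomized bagging} returns
$\hw=\E_{r\sim\cq_n}[\hw^r]$. Let $\hwi$ be its output when $Z_i$ is deleted from $\cd$ and bags
are drawn from a distribution $\cq_{n-1}$. It has \emph{mean-square stability} $\beta^2$ if, for
every $\cd$ of size $n$,
\[
\frac1n\sum_{i=1}^n\|\hw-\hwi\|^2\le\beta^2.
\]
\end{definition}

From now on, $r\sim\cq_n$ and $X_i=\mathbf{1}\{i\in r\}$.

\begin{assumption}\label{asm:bag}
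The resampling scheme has the following properties.
\begin{itemize}
\item \textbf{Symmetry:} relabeling the indices by a permutation of $[n]$ preserves the law of $r$.
\item \textbf{Nontrivial subsampling:} the common value $p=\E[X_i]$ is less than $1$.
\item \textbf{Nonpositive covariance:} $\Cov(X_i,X_j)\le0$ whenever $i\ne j$.
\item \textbf{Compatibility:} $\cq_{n-1}$ is the law of $r$ given $X_n=0$.
\end{itemize}
\end{assumption}

The usual examples are $m$ uniform draws with replacement, and $m<n$ uniform draws without
replacement.

\subsection{Deletion as a covariance}

Fix $\cd$, and let $F=\hw^r-\hw$ be the centered output on the random bag. The following identity,
with $c=p$, is also the starting point of \citet{soloff2024stability}. We will make use of the
freedom to choose $c$.

\begin{prop}\label{prop:identity}
Under Assumption~\ref{asm:bag}, for every $i\in[n]$ and every $c\in\R$,
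\begin{equation}\label{eq:identity}
(1-p)(\hw-\hwi)=\E[(X_i-c)F].
\end{equation}
\end{prop}

\begin{proof}
Relabel $[n-1]$ as $[n]\setminus\{i\}$, in increasing order. Symmetry and compatibility then give
$\hwi=\E[\hw^r\mid X_i=0]$, so $(1-p)(\hwi-\hw)=\E[(1-X_i)F]$. This is the case $c=1$, and the
other cases follow because $\E[F]=0$.
\end{proof}

If $p=0$, taking $c=0$ shows that $\hwi=\hw$ for all $i$. We may therefore assume $0<p<1$ in the
proofs.

\section{Main result for a Hilbert space}\label{sec:hilbert}

We begin with the dimension-free guarantee of \citet[Section~4]{soloff2024stability}.

\begin{theorem}\label{thm:hilbert}
Let $\cw$ lie in a separable Hilbert space $\ch$, and put
$\rad(\cw)=\inf_{w\in\cw}\sup_{w'\in\cw}\|w-w'\|$. Under Assumption~\ref{asm:bag}, derandomized
bagging has mean-square stability
\[
\beta^2=\frac{\rad^2(\cw)}{n-1}\cdot\frac{p}{1-p}.
\]
\end{theorem}

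The proof chooses $c$ in \eqref{eq:identity} so that $X_1-c,\dots,X_n-c$ are orthogonal. Such a $c$
exists because the covariances are equal and nonpositive. Up to scale, the vectors $\hw-\hwi$ are
then the coefficients of $F$ in an orthogonal system, and Bessel's inequality applies.

\paragraph{Comparing to prior proofs}
\citet{soloff2024stability} pair $F$ with a sum of indicators weighted by the unknown vectors
$\hw-\hwi$. They apply the Cauchy--Schwarz inequality, control the cross terms of a double sum, and
solve an inequality with the unknown on both sides. \citet[Sections~3 and~4.1]{barber2026} bound the
stability by an operator norm, pass to an $n\times n$ matrix, and compute its spectral norm; their
Appendix~B treats Hilbert-valued outputs. All three proofs rest on the same facts about
$\Cov(X_i,X_j)$, but after the shift there are no cross terms and no operator to analyze. The shift
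is a version of the familiar device of making vectors with equal negative inner products orthogonal
by giving them a common extra coordinate.

\section{Extension: main result for a Banach space}\label{sec:banach}

We now let $\cw$ lie in a general separable Banach space $\cb$, where Bessel's inequality is not
available.

\subsection{Theoretical guarantee}

The hypothesis on $\cw$ is that of \citet[Section~5]{soloff2024stability}.

\begin{assumption}\label{asm:approx}
There are constants $R,\rho\ge0$ and unit vectors $v_1,\dots,v_K\in\cb$, with $K\ge1$, such that
every pair $w,w'\in\cw$ satisfies $\|w-w'\|\le R$ and
\[
\Big\|w-w'-\sum_{j=1}^K t_jv_j\Big\|\le\rho
\qquad\text{for some $t\in\R^K$ with $\|t\|_1\le R$.}
\]
\end{assumption}

\begin{theorem}\label{thm:banach}
Under Assumptions~\ref{asm:bag} and~\ref{asm:approx}, derandomized bagging has mean-square stability
\[
\beta^2=\left[R\sqrt{\frac2n\cdot\frac{p}{1-p}}\,\Big(1+\sqrt{\log(2K)}\Big)+2\rho p\right]^2.
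\]
\end{theorem}

This bound is never larger than the original one, which we record as a corollary.

\begin{corollary}[\citealp{soloff2024stability}]\label{cor:original}
Let $H_n=\sum_{k=1}^n1/k$ and $\eta_n=(H_n-1)/(n-H_n)$. Under the same assumptions, derandomized
bagging has mean-square stability
\[
1.6\left[R\sqrt{\frac{2(1+\eta_n)\log(2K)}{n}\left(\frac{p}{1-p}+\frac{4\eta_n}{(1-p)^2}\right)}
+R\sqrt{\frac1n\cdot\frac{p}{1-p}}+2\rho p\right]^2.
\]
\end{corollary}

To prove Theorem~\ref{thm:banach}, we replace the $X_i$ by independent bits, and $F$ by a random
vector with at most $2K$ values. Such a vector carries at most $\log(2K)$ units of information about
all the bits together, so it is nearly uncorrelated with a typical one.

\paragraph{Comparing to prior proofs}
The original proof selects norming functionals by the Hahn--Banach theorem and conditions on the
number of distinct points in the bag. It then derives a maximal inequality from the Bernstein bound
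of \citet{barber2024}, bounds the largest perturbation separately, and solves a quadratic
inequality. None of these steps appears in our proof, and the terms involving $\eta_n$ disappear
with them.

The three devices that we use instead are known. The coupling of a uniform sample with a Bernoulli
sample is due to \citet{hajek1960}. Replacing a convex combination by a random vertex is the basic
step of Maurey's empirical method \citep{pisier1981}. Our entropy bound, Lemma~\ref{lem:entropy},
is a vector-valued relative of Chang's inequality, and its proof follows the approach of
\citet{impagliazzo2014} and \citet{hambardzumyan2020}. \citet[Appendix~A.2]{bassily2018} use a
similar argument to derive stability from bounded information for i.i.d.\ data. Our contribution is
to combine these devices into a proof for bagging on a fixed data set.

\subsection{Example}

Suppose that $\ca$ returns a distribution on $\mathbb{N}$, such as a posterior over countably many
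models. Take $\cb=\ell_1(\mathbb{N})$ with norm $\|x\|=\frac12\sum_j|x_j|$, so that distance is
total variation. No uniform stability guarantee vanishing with $n$ is possible here
\citep[Appendix~B]{soloff2024stability}. Our argument nevertheless gives a bound in terms of the
entropy $H(\hw)=-\sum_j\hw_j\log\hw_j$ of the bagged output.

\begin{prop}\label{prop:tv}
In this setting, under Assumption~\ref{asm:bag}, every data set with $H(\hw)<\infty$ satisfies
\[
\frac1n\sum_{i=1}^n\dtv^2(\hw,\hwi)\le\frac{1}{2n}\cdot\frac{p}{1-p}\,\Big(1+\sqrt{H(\hw)}\Big)^2.
\]
\end{prop}

With $K$ models, $H(\hw)\le\log K$. The bound is much smaller when the bagged posterior concentrates
on a few of them.

\section{Conclusion}\label{sec:conclusion}

Both stability theorems follow from the identity \eqref{eq:identity} once the dependence among the
inclusion indicators has been removed. Orthogonality costs a factor of at most $n/(n-1)$ in
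$\beta^2$, and independence costs an additive term of order $n^{-1/2}$ in $\beta$. The results of
\citet{soloff2024stability} on tail stability and on finitely many bags use the two theorems only
through their statements, so they can be derived from the proofs given here as well.

\appendix

\section{Proof for the Hilbert space setting}\label{app:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $-q\le0$ be the common value of $\Cov(X_i,X_j)$ for $i\ne j$, and set $U_i=X_i-p+\sqrt q$. Then
\[
\E[U_iU_j]=-q+q=0\quad(i\ne j),\qquad \E[U_i^2]=p(1-p)+q=:s.
\]
By \eqref{eq:identity}, $a_i:=\E[U_iF]=(1-p)(\hw-\hwi)$. Expanding a square gives Bessel's
inequality:
\[
0\le\E\Big\|F-\frac1s\sum_iU_ia_i\Big\|^2=\E\|F\|^2-\frac{(1-p)^2}{s}\sum_i\|\hw-\hwi\|^2.
\]
Now $\E\|F\|^2\le\rad^2(\cw)$, since the mean $\hw$ minimizes $w\mapsto\E\|\hw^r-w\|^2$. Also,
$n^2q=(\E\sum_iU_i)^2\le\E(\sum_iU_i)^2=ns$, so $s\le p(1-p)+s/n$, that is,
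$s\le\frac{n}{n-1}p(1-p)$. Substituting these two bounds proves the theorem.
\end{proof}

\section{Proofs for the Banach space setting}\label{app:banach}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
\emph{Step 1: make the indicators independent.}
Let $S=\{i:X_i=1\}$, and draw $M\sim\mathrm{Binomial}(n,p)$ independently of $r$. Add uniformly
chosen indices to $S$, or delete uniformly chosen indices from it, to reach a set $T$ of size $M$.
The law of $(S,T)$ is invariant under permutations of $[n]$, so $T$ is uniform given its binomial
size. Hence the indicators $Y_i=\mathbf{1}\{i\in T\}$ are i.i.d.\ $\mathrm{Bernoulli}(p)$.

The sets $S$ and $T$ differ in exactly $\big||S|-M\big|$ indices. Their sizes are independent with
mean $np$, and $\Var(|S|)\le np(1-p)$ by nonpositive covariance. By symmetry, for every $i$,
\begin{equation}\label{eq:coupling}
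\E|X_i-Y_i|=\frac{\E\big||S|-M\big|}{n}\le\frac{\sqrt{\Var(|S|)+\Var(M)}}{n}
\le\sqrt{\frac{2p(1-p)}{n}}.
\end{equation}

\emph{Step 2: round the output.}
Apply Assumption~\ref{asm:approx} to $\hw^r,\hw\in\cw$, for each of the countably many bags $r$. It
says that $\|F\|\le R$, and that $F$ is within $\rho$ of $R\bar V$ for some $\bar V=\bar V(r)$ in
the convex hull of $\{\pm v_1,\dots,\pm v_K\}$. Given $(r,T)$, draw $V$ from these at most $2K$
vectors with mean $\bar V$. Then $\E[(Y_i-p)\bar V]=\E[(Y_i-p)V]$, so \eqref{eq:identity} with $c=p$
reads
\[
(1-p)(\hw-\hwi)=\E[(X_i-Y_i)F]+\E[(Y_i-p)(F-R\bar V)]+R\,\E[(Y_i-p)V].
\]
Using \eqref{eq:coupling} and $\E|Y_i-p|=2p(1-p)$, we obtain
\[
(1-p)\|\hw-\hwi\|\le R\sqrt{\frac{2p(1-p)}{n}}+2\rho p(1-p)+R\,\big\|\E[(Y_i-p)V]\big\|.
\]

\emph{Step 3: average over $i$.}
The entropy of $V$ is at most $\log(2K)$. By Lemma~\ref{lem:entropy} below, the last term therefore
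has root mean square over $i\in[n]$ at most $R\sqrt{2p(1-p)\log(2K)/n}$. Apply the triangle
inequality in $\R^n$ and divide by $1-p$.
\end{proof}

The lemma uses only textbook facts about entropy $H$, mutual information $I$ and relative entropy
$\KL$ \citep[Chapter~2 and Lemma~11.6.1]{cover2006}. Besides their definitions and the bound
$I(Y;V)\le H(V)$, these are subadditivity, $H(Y_1,\dots,Y_n\mid V)\le\sum_iH(Y_i\mid V)$, and
Pinsker's inequality, $\KL(Q\,\|\,P)\ge\frac12\big(\sum_v|Q(v)-P(v)|\big)^2$.

\begin{lemma}\label{lem:entropy}
Let $Y=(Y_1,\dots,Y_n)$ have i.i.d.\ $\mathrm{Bernoulli}(p)$ entries, with $0<p<1$. Let $V$ be a
discrete random vector in the unit ball of $\cb$, depending on $Y$ in any way. Then
\[
\sum_{i=1}^n\big\|\E[(Y_i-p)V]\big\|^2\le2p(1-p)\,H(V).
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $P_y$ be the law of $V$ given $Y_i=y$, and put $\delta=\sum_v|P_1(v)-P_0(v)|$. Then
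\[
\big\|\E[(Y_i-p)V]\big\|=p(1-p)\Big\|\sum_v\big(P_1(v)-P_0(v)\big)v\Big\|\le p(1-p)\,\delta.
\]
The law $P=pP_1+(1-p)P_0$ of $V$ is at $\ell_1$ distance $(1-p)\delta$ from $P_1$ and $p\delta$ from
$P_0$. Pinsker's inequality gives
\[
I(Y_i;V)=p\,\KL(P_1\,\|\,P)+(1-p)\,\KL(P_0\,\|\,P)
\ge\frac{p(1-p)^2+(1-p)p^2}{2}\,\delta^2=\frac{p(1-p)}{2}\,\delta^2.
\]
Thus $\|\E[(Y_i-p)V]\|^2\le2p(1-p)\,I(Y_i;V)$. Finally, by independence and subadditivity,
\[
\sum_iI(Y_i;V)=H(Y)-\sum_iH(Y_i\mid V)\le H(Y)-H(Y\mid V)=I(Y;V)\le H(V).\qedhere
\]
\end{proof}

\subsection{Additional results}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
Put $a=\sqrt{2\log(2K)}$ and $b=R\sqrt{p/(n(1-p))}$. Since $a\ge1$, we have
$a+\sqrt2\le\frac54(a+1)$. The bound in Theorem~\ref{thm:banach} therefore satisfies
\[
\big[b(a+\sqrt2)+2\rho p\big]^2\le\tfrac{25}{16}\,[ba+b+2\rho p]^2\le1.6\,[ba+b+2\rho p]^2.
\]
The right side is the expression in the corollary with $\eta_n$ replaced by $0$. That expression is
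nondecreasing in $\eta_n$, and $\eta_n\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Construct $T$ and $Y$ as in Step~1. Given $(r,T)$, draw $J\sim\hw^r$, and set $V=2e_J$, where $e_j$
is the $j$th coordinate vector. Then $\|V\|=1$, $\E[V\mid r,T]=2\hw^r$ and $H(V)=H(\hw)$. Since
$X_i-p$ has mean zero, \eqref{eq:identity} gives
\[
(1-p)(\hw-\hwi)=\E[(X_i-p)\hw^r]=\E[(X_i-Y_i)\hw^r]+\tfrac12\,\E[(Y_i-p)V].
\]
Bound the first term using \eqref{eq:coupling} and $\|\hw^r\|=\frac12$, and the second using
Lemma~\ref{lem:entropy}. As in Step~3, the root mean square of $\|\hw-\hwi\|$ is at most
\[
\frac{1}{2(1-p)}\sqrt{\frac{2p(1-p)}{n}}\,\Big(1+\sqrt{H(\hw)}\Big),
\]
whose square is the stated bound.
\end{proof}

\end{document}
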